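\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmax}{T_{max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{Boundedness of solutions to an urban crime model with arbitrarily strong taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove global existence and boundedness for large data in the Neumann problem for the urban crime model
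\begin{align*}
 u_t&=\na\cdot(D(u)\na u)-\chi\na\cdot\Big(\frac uv\na v\Big)-uv+B_1,\\
 v_t&=\eta\Delta v+uv-v+B_2
\end{align*}
in a smooth bounded domain $\Om\subset\R^n$. Here $\chi>0$ and $\eta>0$ are arbitrary, and we require that
\[
\begin{cases}
 D\text{ is nondecreasing and unbounded, with }n\ge1\text{ arbitrary, or}\\
 D\equiv1,\ \Om\subset\R^2\text{ is a disk and the data are radially symmetric.}
\end{cases}
\]
The solutions are classical if $D(0)>0$, and bounded uniformly in time if $\liminf_{t\to\infty}\io B_2>0$. For $D(u)=u^{m-1}$ we obtain bounded weak solutions for every $m>1$ in every dimension. For arbitrary $\chi$, this was known for $m>\frac32$ in convex planar domains.\\[1mm]
\textbf{Math Subject Classification (2020):} 35Q91, 35K59, 35K65, 35A01, 35B45
\end{abstract}

\section{Introduction}
Burglaries tend to cluster in hotspots. To explain this, Short et al.\ \cite{short} derived the system
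\begin{equation}\label{short}
\begin{aligned}
 u_t&=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)-uv+B_1,\\
 v_t&=\eta\Delta v+uv-v+B_2
\end{aligned}
\end{equation}
with $\chi=2$. Here $u$ is the density of offenders and $v$ is the attractiveness of a site. Offenders move randomly and towards attractive sites. Burglaries occur at rate $uv$; each removes an offender and makes the site more attractive. Attractiveness spreads and fades, and $B_1$, $B_2$ are given sources. The model thus contains a positive feedback, and one would like to know whether hotspots can turn into singularities.

Local solutions of \eqref{short} were constructed in \cite{rb}. Classical solutions are global if $n=1$ \cite{rw1d}, if $\chi<\frac2n$ and $\eta=1$ \cite{freitag}, or under smallness conditions on the data \cite{akl,tw}. For large radial data in a disk and any $\chi$, Winkler \cite{win_crime} obtained global renormalized solutions, a concept that does not exclude blow-up. Variants with logistic damping are treated in \cite{heihoff,le,lixiang}, and planar variants with sublinear advection in \cite{jw}.

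Rodr\'iguez and Winkler \cite{rw} asked how far an enhanced diffusion of offenders prevents singularities. They replaced $\Delta u$ by $\na\cdot(u^{m-1}\na u)$ and found bounded solutions for all $\chi$ if $m>\frac32$ and the domain is planar and convex. For $1<m\le\frac32$, boundedness in the plane has been shown for small $\chi$ \cite{yy}. To our knowledge, the case of large $\chi$ has remained open in this range.

Mathematically, \eqref{short} differs from the logarithmic Keller--Segel system in the nonlinear source $+uv$. Hu and Lankeit \cite{hl} met the same obstacle in a virus infection model, and their idea is our starting point: the source in one equation is the sink in another, so that suitable combinations of the equations do not see it. This gives them $L^1$-bounds and a quasi-energy inequality, which they combine with an $L^p$-criterion for some $p>\frac n2$. In the crime model the cancellation bounds $\io v$, whereas a large value of $u$ makes $v$ grow exponentially. We shall play these two facts against each other.

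We consider
\begin{equation}\label{sys}
\begin{aligned}
 u_t&=\na\cdot(D(u)\na u)-\na\cdot\Big(\frac{S(u)}v\na v\Big)-uv+B_1,\\
 v_t&=\eta\Delta v+uv-v+B_2,\\
 &\partial_\nu u|_{\partial\Om}=\partial_\nu v|_{\partial\Om}=0,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{aligned}
\end{equation}
with $\eta>0$ and data satisfying
\begin{equation}\label{init}
\begin{aligned}
 &u_0,v_0\in W^{1,\infty}(\Om),\qquad u_0\ge0,\quad v_0>0\ \text{ in }\Ombar,\\
 &B_1,B_2\in C^1(\Ombar\times[0,\infty))\ \text{ nonnegative and bounded}.
\end{aligned}
\end{equation}
For bounds that are uniform in time we assume, as in \cite{rw}, that
\begin{equation}\label{B}
 \liminf_{t\to\infty}\io B_2(\cdot,t)>0.
\end{equation}
The coefficients are to satisfy, with some $d_0>0$ and $\chi>0$,
\begin{equation}\label{DS}
 D,S\in C^2([0,\infty)),\quad D>0,\quad D\ge d_0\text{ on }[1,\infty),\quad 0<S(s)\le\chi s\ \text{ for }s>0.
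\end{equation}

\begin{theorem}\label{thm1}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded, smooth domain. Assume \eqref{DS} and
\begin{equation}\label{cond}
 \limsup_{s\to\infty}\Big(\frac SD\Big)'(s)\le0.
\end{equation}
Then for all data as in \eqref{init}, the problem \eqref{sys} has a global classical solution. If \eqref{B} holds, there is $C>0$ such that
\begin{equation}\label{bd}
 \|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

For $S(s)=\chi s$, condition \eqref{cond} holds whenever $D$ increases to infinity, however slowly. It also holds for $D\equiv1$ and the saturated sensitivity $S(s)=\chi s(1+s)^{-\alpha}$ of \cite{hl}, for any $\alpha>0$. The estimates are not affected by a degeneracy at $u=0$, so they answer the question of \cite{rw} in the whole porous medium range.

\begin{theorem}\label{thm2}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded, smooth domain, and let $D(s)=s^{m-1}$ and $S(s)=\chi s$ with $m>1$ and $\chi>0$. Then for all data as in \eqref{init}, the problem \eqref{sys} has a global weak solution for which $u$, $v$, $\frac1v$ and $\na v$ are bounded in $\Om\times(0,T)$ for every $T<\infty$. If \eqref{B} holds, they are bounded in $\Om\times(0,\infty)$.
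\end{theorem}

The original system \eqref{short} just fails to satisfy \eqref{cond}. A different argument shows that, in the setting of \cite{win_crime}, it does not blow up either.

\begin{theorem}\label{thm3}
Let $\Om=\{x\in\R^2:|x|<R\}$, $D\equiv1$ and $S(s)=\chi s$, with any $\chi>0$ and $\eta>0$. Then for all radially symmetric data as in \eqref{init}, the problem \eqref{sys} has a global classical solution. If \eqref{B} holds, it satisfies \eqref{bd}.
\end{theorem}

\begin{remark}
Theorem \ref{thm3} includes small $\eta$, the regime in which hotspots form. By comparison, the radial result of \cite{fs} for linear signal production requires a rapidly relaxing signal. We have not been able to remove the symmetry assumption. It serves to exclude small clusters of offenders that travel quickly through the domain.
\end{remark}

Section \ref{sec2} contains the $L^1$-bounds and reduces everything to an $L^p$-estimate for $u$. In Section \ref{sec3} we derive a quasi-energy inequality and prove Theorems \ref{thm1} and \ref{thm2}. In Section \ref{sec4} we prove Theorem \ref{thm3}. There, a localized quasi-energy inequality shows that blow-up requires mass to concentrate at the origin. We then show that such a concentration would leave a fixed amount of mass behind in each of arbitrarily many disjoint annuli.

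\section{Local existence and a priori estimates}\label{sec2}
Throughout, $\Om$ is a bounded, smooth domain, and \eqref{init} and \eqref{DS} hold. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$.

\subsection{Local existence and a lower bound for $v$}
The first lemma is a standard consequence of Amann's theory of triangular quasilinear parabolic systems \cite{amann} and the comparison principle; compare \cite{rw}.

\begin{lemma}\label{locex}
There are $\Tmax\in(0,\infty]$ and $u,v\in C^0(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax))$ with $u\ge0$ and $v>0$ which solve \eqref{sys}. If $\Tmax<\infty$, then $\|u\|_\infty+\|v\|_{W^{1,\infty}(\Om)}+\|\frac1v\|_\infty$ is unbounded on $(0,\Tmax)$. The solution is radially symmetric if $\Om$ and the data are.
\end{lemma}

\begin{lemma}\label{low}
Let $T\in(0,\Tmax]$, and suppose that $T<\infty$ or that \eqref{B} holds. Then there is $\delta\in(0,1]$, independent of $D$ and $S$, such that
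\begin{equation}\label{delta}
 v\ge\delta\qquad\text{in }\Om\times(0,T).
\end{equation}
Under \eqref{B}, $\delta$ is also independent of $T$.
\end{lemma}
\begin{proof}
By comparison, $v\ge e^{-t}\min v_0$. Suppose that $\io B_2\ge b>0$ for $t\ge t_1$. The kernel of the Neumann semigroup $e^{s\eta\Delta}$ is bounded below by some $c>0$ for $s\in[1,2]$. For $t\ge t_1+2$ we thus have
\[
 v(\cdot,t)\ge\int_{t-2}^{t-1}e^{(t-s)(\eta\Delta-1)}B_2(\cdot,s)\,ds\ge e^{-2}cb.\qedhere
\]
\end{proof}

From now on we fix $T$ and $\delta$ as in \eqref{delta} and put
\[
 z:=\ln v.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\Om$, $\eta$, $\chi$, $d_0$, $\delta$ and the data. Further dependences will be indicated.

\subsection{$L^1$-boundedness of $u$ and $v$}
As in \cite{hl}, the sink in the first equation compensates the source in the second. We count it twice in order to retain some damping.

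\begin{lemma}\label{mass}
There is $M>0$ such that $\io u+\io v\le M$ on $(0,T)$.
\end{lemma}
\begin{proof}
Integrating the equations and using \eqref{delta}, we obtain
\[
 \ddt\io(2u+v)=-\io uv-\io v+\io(2B_1+B_2)\le-\frac\delta2\io(2u+v)+C.\qedhere
\]
\end{proof}

\subsection{Conditional boundedness}
\begin{lemma}\label{crit}
Let $p>\max\{1,\frac n2\}$ and $\|u\|_p\le K$ on $(0,T)$. Then $\|u\|_\infty+\|v\|_{W^{1,\infty}(\Om)}\le C(p,K)$ on $(0,T)$.
\end{lemma}
\begin{proof}
Fix $p_1\in(\max\{1,\frac n2\},p)$ and let $\theta=\frac1{p_1}-\frac1p$. H\"older's inequality gives $\|uv\|_{p_1}\le KM^\theta\|v\|_\infty^{1-\theta}$. We apply the $L^p$-$L^q$ estimates of \cite[Lemma 1.3]{win_agg} to
\[
 v(\cdot,t)=e^{t(\eta\Delta-1)}v_0+\int_0^te^{(t-s)(\eta\Delta-1)}(uv+B_2)(\cdot,s)\,ds.
\]
For $T'<T$, they show that $N=\sup_{(0,T')}\|v\|_\infty$ satisfies $N\le C+CN^{1-\theta}$. Hence $v$ is bounded, and $uv+B_2$ is bounded in $L^p(\Om)$. The same estimates now bound $\|\na v\|_q$ whenever $\frac1p-\frac1n<\frac1q$. In particular, $\|\na z\|_q\le C$ for some finite $q>\max\{n,2\}$.

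Let $U=(u-1)_+$ and $j\ge2$. Testing the first equation with $jU^{j-1}$ and using \eqref{DS}, we find
\[
 \ddt\io U^j+d_0\io|\na U^{j/2}|^2\le Cj^2\io(1+U^j)(1+|\na z|^2)\le Cj^2\Big(1+\|U^{j/2}\|_{\frac{2q}{q-2}}^2\Big).
\]
Since $q>n$, the Gagliardo--Nirenberg and Young inequalities yield $b>0$, independent of $j$, with
\[
 \ddt\io U^j+\io U^j\le Cj^b\Big(1+\Big(\io U^{j/2}\Big)^2\Big).
\]
The numbers $N_i=\max\{1,\sup_{(0,T)}\io U^{2^i}\}$ therefore satisfy $N_0\le1+M$ and
\[
 N_i\le\max\big\{|\Om|\,\|u_0\|_\infty^{2^i},\ C^iN_{i-1}^2\big\}.
\]
As in \cite{alikakos}, it follows that $N_i^{1/2^i}$ is bounded, and hence so is $u$. The semigroup estimates finally bound $\|\na v\|_\infty$.
\end{proof}

\section{A quasi-energy inequality}\label{sec3}
In this section we assume \eqref{cond} and study
\[
 \io\Psi(u)v^{-k}.
\]
Because the weight decreases in $v$, both $-uv$ and $+uv$ contribute with a favourable sign. For linear diffusion, small $\chi$ and $\Psi(u)=u^p$, such functionals are well known \cite{win_sing,freitag}. Here we adapt $\Psi$ to the flux, so that the terms containing $D$ and $S$ form a complete square. For porous medium diffusion, $\Psi$ grows exponentially in $u^{m-1}$.

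Let $\sigma=S/D$. We fix a nondecreasing function $\overline D$ and a nonincreasing function $\lambda$ such that
\begin{equation}\label{maj}
 D\le\overline D\quad\text{and}\quad\sigma'\le\lambda\quad\text{on }[1,\infty),\qquad\lambda(s)\to0\ \text{ as }s\to\infty.
\end{equation}
The constants in this section depend on $D$ and $S$ only through $d_0$, $\chi$, $\overline D$ and $\lambda$.

\subsection{The choice of $\Psi$}
Define $k\in(0,\frac12)$ by $\frac1{2k}=1+\frac\eta{4d_0}$. Choose $s_0\ge\max\{2,\|u_0\|_\infty,\frac1\delta\sup B_1\}$ with $\lambda(s_0)\le k$, and let
\[
 L=\max\Big\{\frac{\chi s_0}{2kd_0},\ \frac{s_0(\chi s_0+\overline D(s_0)+\eta)^2}{4d_0\eta k}\Big\}.
\]
We define $\Psi\in W^{2,\infty}_{loc}([0,\infty))$ by $\Psi(0)=L$ and
\[
 \Psi'(s)=\frac{(s-1)_+}{s_0-1}\quad\text{for }s\le s_0,\qquad
 \Psi'(s)=\exp\Big(k\int_{s_0}^s\frac{d\xi}{\sigma(\xi)}\Big)\quad\text{for }s\ge s_0.
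\]

\begin{lemma}\label{psi}
On $(s_0,\infty)$ we have $\sigma\Psi''=k\Psi'$ and $\sigma\Psi'\le2k\Psi$. Moreover, for each $p\ge1$ we have $s^p\le C(p)\Psi(s)$ for all $s\ge0$.
\end{lemma}
\begin{proof}
The identity holds by definition. It gives $(\sigma\Psi')'=(\sigma'+k)\Psi'\le2k\Psi'$ on $(s_0,\infty)$. Since $(\sigma\Psi')(s_0)\le\chi s_0/d_0\le2kL$, the first inequality follows.

Next, $\sigma(s)\le\chi/d_0+\int_1^s\lambda=o(s)$. So there is $s_p\ge s_0$ with $k/\sigma(s)\ge p/s$ for $s\ge s_p$, and $\Psi'(s)\ge(s/s_p)^p$ for these $s$. Together with $\Psi\ge L$, this proves the last claim.
\end{proof}

\subsection{Estimating $\io\Psi(u)v^{-k}$}
\begin{lemma}\label{energy}
On $(0,T)$ we have
\[
 \ddt\io\Psi(u)v^{-k}+k\io\Psi(u)v^{-k}\le C.
\]
\end{lemma}
\begin{proof}
We omit the argument $u$ of $\Psi$, $D$, $S$ and $\sigma$. Integrating by parts and using $B_2\ge0$, we obtain
\begin{equation}\label{e1}
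 \ddt\io\Psi v^{-k}+k\io\Psi v^{-k}\le\io Qv^{-k}+\io\big(\Psi'\cdot(B_1-uv)+k\Psi\cdot(2-u)\big)v^{-k},
\end{equation}
where
\[
 Q=-(\Psi''\na u-k\Psi'\na z)\cdot(D\na u-S\na z)+\eta k\Psi'\na u\cdot\na z-\eta k(k+1)\Psi|\na z|^2.
\]
We claim that $Q\le0$ almost everywhere. This is clear where $u<1$. It is also clear where $\na u=0$, and hence almost everywhere on $\{u=1\}\cup\{u=s_0\}$.

Where $1<u<s_0$, we have $\frac1{s_0}\le\Psi''\le1$ and $0\le\Psi'\le1$. By the choice of $L$,
\[
 Q\le-\frac{d_0}{s_0}|\na u|^2+(\chi s_0+\overline D(s_0)+\eta)|\na u||\na z|-\eta kL|\na z|^2\le0.
\]
Where $u>s_0$, we put $J=\na u-\sigma\na z$. Lemma \ref{psi} and Young's inequality give
\begin{align*}
 Q&=-\frac{kD\Psi'}\sigma|J|^2+\eta k\Psi'J\cdot\na z+\eta k\big(\sigma\Psi'-(k+1)\Psi\big)|\na z|^2\\
 &\le\eta k\Big(\Big(1+\frac\eta{4D}\Big)\sigma\Psi'-\Psi\Big)|\na z|^2
 \le\eta k\Big(\frac{\sigma\Psi'}{2k}-\Psi\Big)|\na z|^2\le0.
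\end{align*}
The last integrand in \eqref{e1} is nonpositive where $u\ge s_0$, because there $uv\ge B_1$ and $u\ge2$. Elsewhere it is at most $(\sup B_1+L+s_0)\delta^{-k}$.
\end{proof}

\begin{cor}\label{bdd}
We have $\|u\|_\infty+\|v\|_{W^{1,\infty}(\Om)}\le C$ on $(0,T)$.
\end{cor}
\begin{proof}
Since $\Psi(u_0)\le L+s_0$, Lemma \ref{energy} bounds $\io\Psi(u)v^{-k}$. The $L^1$-bound for $v$ allows us to remove the weight. Indeed, for any $p\ge1$, Lemmata \ref{psi} and \ref{mass} show that
\[
 \io u^p\le\Big(\io u^{p(1+k)}v^{-k}\Big)^{\frac1{1+k}}\Big(\io v\Big)^{\frac k{1+k}}\le C(p).
\]
Now Lemma \ref{crit} applies with $p=n+1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm1}]
If $\Tmax$ were finite, Lemma \ref{low} and Corollary \ref{bdd} with $T=\Tmax$ would contradict Lemma \ref{locex}. Under \eqref{B} we may take $T=\infty$, which gives \eqref{bd}.
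\end{proof}

In Theorem \ref{thm2}, a weak solution is a pair $u\ge0$, $v>0$ with the stated local bounds and with $\na u^m\in L^2_{loc}(\Ombar\times[0,\infty))$, such that
\begin{align*}
 -\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\Big(\Big(\chi\frac uv\na v-\frac1m\na u^m\Big)\cdot\na\varphi+(B_1-uv)\varphi\Big),\\
 -\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big(-\eta\na v\cdot\na\varphi+(uv-v+B_2)\varphi\big)
\end{align*}
for all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$.

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\eps\in(0,1)$, let $(u_\eps,v_\eps)$ be the solution from Theorem \ref{thm1} with $D(s)=(s+\eps)^{m-1}$. For all $\eps$, conditions \eqref{DS} and \eqref{maj} hold with $d_0=1$, $\overline D(s)=(s+1)^{m-1}$ and $\lambda(s)=\chi s^{1-m}$. By Lemma \ref{low} and Corollary \ref{bdd}, the functions $u_\eps$, $v_\eps$, $1/v_\eps$ and $\na v_\eps$ obey the asserted bounds uniformly in $\eps$.

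Fix $T<\infty$ and let $\Theta_\eps=\frac1m(u_\eps+\eps)^m$. Testing the first equation with $\Theta_\eps$ gives
\[
 \ddt\io\frac{(u_\eps+\eps)^{m+1}}{m(m+1)}+\frac12\io|\na\Theta_\eps|^2\le C(T).
\]
Thus $\Theta_\eps$ is bounded in $L^2((0,T);W^{1,2}(\Om))$, and $\partial_tu_\eps$ and $\partial_tv_\eps$ are bounded in the dual space. On the range of $u_\eps$, the map $s\mapsto(s+\eps)^m$ is increasing and uniformly Lipschitz. Writing $\Delta_hg=g(\cdot,t+h)-g(\cdot,t)$, we infer that
\[
 \int_0^{T-h}\!\!\io|\Delta_h\Theta_\eps|^2\le C(T)\int_0^{T-h}\!\!\io\Delta_hu_\eps\,\Delta_h\Theta_\eps\le C(T)h.
\]
By the Kolmogorov--Riesz theorem, $(\Theta_\eps)$ is relatively compact in $L^2(\Om\times(0,T))$. By the Aubin--Lions lemma, so is $(v_\eps)$. Along a diagonal sequence $\eps\to0$, therefore, $u_\eps\to u$ and $v_\eps\to v$ almost everywhere, while $\na\Theta_\eps\rightharpoonup\frac1m\na u^m$ and $\na v_\eps\rightharpoonup\na v$ in $L^2_{loc}(\Ombar\times[0,\infty))$. With the uniform bounds, this allows us to pass to the limit in both identities.
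\end{proof}

\section{Linear diffusion in a disk}\label{sec4}
We now work in the setting of Theorem \ref{thm3} and write $\Om_r=\{|x|<r\}$. With
\[
 w:=|\na z|^2\qquad\text{and}\qquad f:=u-1+\frac{B_2}v,
\]
the second equation becomes
\begin{equation}\label{zeq}
 v_t=\eta\Delta v+fv,\qquad\text{or}\qquad z_t=\eta(\Delta z+w)+f,\qquad\text{where }-1\le f\le u+C.
\end{equation}
By symmetry, $\na u=\na z=0$ on $\partial\Om$.

\subsection{A localized quasi-energy inequality}
Let $\rho\in(0,R]$, and let $\phi\in C^\infty(\Ombar)$ be radial with $0\le\phi\le1$ and $|\na\phi|\le4/\rho$. We set
\[
 y=\io\phi^6v(u^2+w^2),\qquad\cD=\io\phi^6v(|\na u|^2+u^3+w^3),\qquad\cR=\rho^{-6}\int_{\{\phi>0\}}v.
\]
The use of $vw^2=|\na v|^4/v^3$ is borrowed from chemotaxis--consumption systems \cite{win_cons}. In what follows, constants do not depend on $\rho$ or $\phi$.

\begin{lemma}\label{loc}
On $(0,T)$ we have $y'+c\cD\le C\io\phi^6vu^3+C\cR$.
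\end{lemma}
\begin{proof}
We repeatedly use Young's inequality in the form
\begin{equation}\label{young}
 (\phi^2u)^i(\phi^2w)^j\rho^{-l}\le\eps\phi^6w^3+C(\eps)(\phi^6u^3+\rho^{-6})
\end{equation}
for $i,j,l\ge0$ with $2i+2j+l\le6$ and $j<3$. Integration by parts gives
\begin{align*}
 \ddt\io\phi^6vu^2={}&-2\io\phi^6v|\na u|^2+2(\chi-1-\eta)\io\phi^6vu\na u\cdot\na z+2\chi\io\phi^6vu^2w\\
 &+\io v\na\phi^6\cdot\big((2\chi-\eta)u^2\na z-2u\na u\big)+\io\phi^6v\big(fu^2-2u^2v+2B_1u\big).
\end{align*}
We absorb the terms linear in $\na u$ and apply \eqref{young}. For every $\eps>0$, this yields
\begin{equation}\label{l1}
 \ddt\io\phi^6vu^2+\io\phi^6v|\na u|^2\le\eps\io\phi^6vw^3+C(\eps)\Big(\io\phi^6vu^3+\cR\Big).
\end{equation}

Since $\na(fv)$ is locally bounded for $t>0$, parabolic $L^p$ theory allows us to differentiate \eqref{zeq}. We obtain $w_t=\eta(\Delta w+2\na z\cdot\na w-2|\na^2z|^2)+2\na z\cdot\na f$ almost everywhere, and hence
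\[
 (\partial_t-\eta\Delta)(vw^2)=-2\eta v|\na w|^2-4\eta vw|\na^2z|^2+fvw^2+4vw\na z\cdot\na f.
\]
We multiply by $\phi^6$ and integrate by parts in the terms containing $\Delta$ and $\na f$. With $H=\io\phi^6vw|\na^2z|^2$ and $|\na w|\le2w^{1/2}|\na^2z|$, we find
\begin{align}
 \ddt\io\phi^6vw^2+4\eta H&\le\frac C\rho\io\phi^5vw^{3/2}\big(w+|\na^2z|+|f|\big)+C\io\phi^6v|f|w\big(w+|\na^2z|\big)\nonumber\\
 &\le2\eta H+\eps\io\phi^6vw^3+C(\eps)\Big(\io\phi^6vu^3+\cR\Big).\label{l2}
\end{align}
Finally, $vw^3=w^2\na z\cdot\na v$, so that
\[
 \io\phi^6vw^3=-\io v\na\cdot(\phi^6w^2\na z)\le6\io\phi^6vw^2|\na^2z|+\frac{24}\rho\io\phi^5vw^{5/2}.
\]
By Young's inequality, $\io\phi^6vw^3\le C(H+\cR)$. We add \eqref{l1} and \eqref{l2}, fix $\eps$ small, and add $\io\phi^6vu^3$ to both sides.
\end{proof}

The next lemma gives regularity away from the origin, and also at the origin if little mass is present there. The latter is an $\eps$-regularity statement in the spirit of \cite{nss}.

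\begin{lemma}\label{reg}
There is $\eps_0>0$ with the following property. Let $0<\rho\le R/4$ and $t\in(\rho^2,T)$, and suppose that
\begin{itemize}
 \item[(a)] $E=\{\rho\le|x|\le2\rho\}$ and $E'=\{\frac\rho2\le|x|\le4\rho\}$, or
 \item[(b)] $E=\{\rho\le|x|\le R\}$ and $E'=\{\frac\rho2\le|x|\le R\}$, or
 \item[(c)] $E=\Om_\rho$, $E'=\Om_{2\rho}$ and $\int_{E'}u\le\eps_0$ on $[t-\rho^2,t]$.
\end{itemize}
Then, with $K=\sup_{[t-\rho^2,t]}\int_{E'}v$, we have at time $t$
\[
 \int_Ev(u^2+|\na z|^4)\le CK\rho^{-4}\qquad\text{and}\qquad\sup_Ev\le CK\rho^{-2}.
\]
\end{lemma}
\begin{proof}
Choose $\phi$ supported in $E'$ with $\phi=1$ on $E$.

In cases (a) and (b), the radial function $g=\phi^6vu^2$ vanishes on $\Om_{\rho/2}$, so $\|g\|_\infty\le\frac1{\pi\rho}\io|\na g|$. For any $\eps>0$, Young's inequality then gives
\[
 \io\phi^6vu^3\le M\|g\|_\infty\le\frac C\rho\io v\Big(\phi^6u|\na u|+\phi^6u^2w^{1/2}+\frac{\phi^5u^2}\rho\Big)\le\eps\cD+C(\eps)\cR.
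\]
In case (c) we apply the Sobolev inequality $\|g\|_2\le C\|\na g\|_1$ to $g=\phi^3v^{1/2}u^{3/2}$. By the Cauchy--Schwarz inequality,
\[
 \io\phi^6vu^3\le C\int_{E'}u\cdot\io v\Big(\phi^6|\na u|^2+\phi^6u^2w+\frac{\phi^4u^2}{\rho^2}\Big)\le C\eps_0(\cD+\cR).
\]
For small $\eps$ and $\eps_0$, Lemma \ref{loc} thus yields $y'+c\cD\le CK\rho^{-6}$ on $[t-\rho^2,t]$ in all cases.

H\"older's inequality gives $y\le2K^{1/3}\cD^{2/3}$, so $Y=y/K$ satisfies $Y'+cY^{3/2}\le C\rho^{-6}$. We compare $Y$ with a large multiple of $s\mapsto(s-t+\rho^2)^{-2}+\rho^{-4}$ and obtain $Y(t)\le C\rho^{-4}$. This is the first estimate. Since $E$ is a union of disks of radius $\rho/2$, Morrey's inequality for $v^{1/4}$ shows that
\[
 \sup_Ev\le C\Big(\rho^2\int_Ev|\na z|^4+\rho^{-2}\int_Ev\Big)\le CK\rho^{-2}.\qedhere
\]
\end{proof}

\subsection{Radii at which $v$ is under control}
Let $\tau=\min\{1,T/4\}$ and $r_0=\frac1{32}\min\{R,\sqrt\tau\}$, and fix $t_0\in[\tau,T)$. From now on constants may depend on $\tau$. They never depend on $t_0$ or on the radii under consideration.

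Let $G(x,s)=(4\pi\eta s)^{-1}e^{-|x|^2/(4\eta s)}$. For $x\in\Om$, the outer normal derivative of $G(x-\cdot,s)$ on $\partial\Om$ is nonpositive, because $\Om$ is convex. Since $v_t\ge\eta\Delta v-v$, Green's formula shows that
\begin{equation}\label{mono}
 s\mapsto e^{s-t}\io G(x-\cdot,t-s)\,v(\cdot,s)\quad\text{is nondecreasing on }(0,t),\text{ with limit }v(x,t).
\end{equation}
In particular, the continuous function
\[
 a(\rho):=e^{-\rho^2}\io G(\cdot,\rho^2)\,v(\cdot,t_0-\rho^2),\qquad0<\rho\le2r_0,
\]
is nonincreasing. By \eqref{delta} and Lemma \ref{mass},
\begin{equation}\label{abd}
 c\le a(\rho)\le C\rho^{-2}.
\end{equation}
We call $r\in(0,r_0]$ \emph{admissible} if $\rho^3a(\rho)\le r^3a(r)$ for all $\rho\in(0,r]$. Thanks to the $L^1$-bound for $v$, there are many such radii.

\begin{lemma}\label{adm}
There is $c_0\in(0,1)$ such that for every $r'\in(0,r_0]$ the interval $[c_0r'^3,r']$ contains an admissible radius.
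\end{lemma}
\begin{proof}
By \eqref{abd}, $\rho^3a(\rho)$ attains its maximum over $(0,r']$ at some $r$. This $r$ is admissible, and $Cr\ge r^3a(r)\ge cr'^3$.
\end{proof}

\begin{lemma}\label{good}
Let $r$ be admissible. Then
\begin{align}
 v(x,t_0)&\le Ca(r)\max\{1,r/|x|\}^3&&\text{for }0<|x|\le4r,\label{g1}\\
 v(x,t)&\ge c\,a(r)&&\text{for }|x|\le4r,\ t\in[t_0-\tfrac{r^2}2,t_0],\label{g2}\\
 \int_{\Om_{2r}\setminus\Om_r}u|\na z|&\le\frac Cr&&\text{on }[t_0-\tfrac{r^2}2,t_0].\label{g3}
\end{align}
\end{lemma}
\begin{proof}
Let $\omega(\rho)=a(r)\max\{1,r/\rho\}^3$. Then $\omega\ge c$, and $a\le\omega$ on $(0,2r_0]$. We put
\[
 I(\rho)=\sup_{[t_0-4\rho^2,t_0]}\int_{\{\rho/2\le|x|\le4\rho\}}v\qquad\text{and}\qquad N=\sup_{0<\rho\le8r_0}\frac{I(\rho)}{\rho^2\omega(\rho)}.
\]
The number $N$ is finite, because $v$ is bounded up to time $t_0$. By Lemma \ref{reg}(a) with $\rho=|x|$,
\begin{equation}\label{vN}
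 v(x,t)\le CN\omega(|x|)\qquad\text{for }0<|x|\le8r_0,\ t\in[t_0-3|x|^2,t_0].
\end{equation}

We claim that $N\le C$. For $\rho\in[r_0,8r_0]$ we have $I(\rho)\le M\le C\rho^2\omega(\rho)$. So let $\rho\le r_0$ and $\theta\in(0,\frac1{16}]$. If $t=t_0-s^2$ with $\sqrt\theta\rho\le s\le2\rho$, the definition of $a$ gives
\begin{equation}\label{early}
 \int_{\Om_{8\rho}}v(\cdot,t)\le C(\theta)\rho^2a(s)\le C(\theta)\rho^2\omega(\rho).
\end{equation}
For the remaining times $t\in[t_0-\theta\rho^2,t_0]$, take a cut-off function $\zeta$ that equals $1$ on $\{\frac\rho2\le|x|\le4\rho\}$, is supported in $\{\frac\rho4\le|x|\le8\rho\}$ and satisfies $\io|\Delta\zeta|\le C$. On its support, \eqref{vN} gives $v\le CN\omega(\rho)$. Since $\io|f|\le C$,
\[
 \ddt\io\zeta v=\io v(\eta\Delta\zeta+\zeta f)\le C_1N\omega(\rho),
\]
with $C_1$ independent of $\theta$. Together with \eqref{early}, this shows $N\le C(\theta)+C_1\theta N$. Choosing $\theta$ small proves the claim, and \eqref{g1} follows from \eqref{vN}.

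Next, $v(x,t_0-r^2)\le Ca(r)$ for all $x\in\Om$ with $|x|\ge r$. This follows from \eqref{vN} if $|x|\le r_0$, and from Lemma \ref{reg}(b) with $\rho=r_0$ otherwise. Hence, for a sufficiently large constant $C_2$, the region $|x|\ge C_2r$ contributes at most $a(r)/2$ to the integral defining $a(r)$. Therefore
\[
 \int_{\Om\cap\Om_{C_2r}}v(\cdot,t_0-r^2)\ge2\pi\eta r^2a(r),
\]
and \eqref{mono} with $s=t_0-r^2$ yields \eqref{g2}.

Finally, we apply Lemma \ref{reg}(a) with $\rho=r$ and $K\le I(r)\le Cr^2a(r)$. In view of \eqref{g2}, it gives $\int_{\Om_{2r}\setminus\Om_r}(u^2+|\na z|^4)\le Cr^{-2}$. H\"older's inequality turns this into \eqref{g3}.
\end{proof}

\subsection{Concentration leaves mass behind}
The following lemma is the main step. It combines logarithmic test functions, as in \cite{moser} and, for \eqref{short}, in \cite{win_crime}, with Trudinger's inequality \cite{trudinger}. We use the latter in this form: on the unit disk, $\int e^g$ is bounded in terms of $\int|g|+\int|\na g|^2$.

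\begin{lemma}\label{leak}
There are $\kappa>0$ and $\gamma\in(0,1)$ such that for every admissible $r$,
\[
 \int_{\Om_r}u(\cdot,t_0)>\eps_0\qquad\text{implies}\qquad\int_{\Om_{4r}\setminus\Om_{\gamma r}}u(\cdot,t_0)\ge\frac\kappa2.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: The mass has been present for some time.} Let $\zeta$ be a cut-off function supported in $\Om_{2r}$, with $\zeta=1$ on $\Om_r$ and $r|\na\zeta|+r^2|\Delta\zeta|\le C$. By \eqref{g3},
\[
 \ddt\io\zeta u=\io u\Delta\zeta+\chi\io u\na z\cdot\na\zeta+\io\zeta(B_1-uv)\le\frac C{r^2}\qquad\text{on }[t_0-\tfrac{r^2}2,t_0].
\]
So there is a constant $\vartheta\in(0,\frac12]$ such that, with $t_1=t_0-\vartheta r^2$,
\begin{equation}\label{stay}
 \int_{\Om_{2r}}u\ge\frac{\eps_0}2\qquad\text{on }[t_1,t_0].
\end{equation}

\emph{Step 2: A bound for the drift.} Let $\xi$ be a cut-off function supported in $\Om_{4r}$, with $\xi=1$ on $\Om_{2r}$ and $\io|\na\xi|^2\le C$. By \eqref{zeq},
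\[
 \ddt\io\xi^2z=\eta\io\xi^2|\na z|^2-2\eta\io\xi\na\xi\cdot\na z+\io\xi^2f\ge\frac\eta2\io\xi^2|\na z|^2-C.
\]
By \eqref{g1} and \eqref{g2}, $z(x,t_0)-z(x,t_1)\le C+3(\ln\frac r{|x|})_+$ on $\Om_{4r}$. Consequently,
\begin{equation}\label{drift}
 \int_{t_1}^{t_0}\!\!\io\xi^2|\na z|^2\le Cr^2.
\end{equation}

\emph{Step 3: Some of the mass spreads out.} For $\kappa>0$ let
\[
 \ell=\ln\Big(1+\frac{r^2u}\kappa\Big)\ge0\qquad\text{and}\qquad\beta=\frac{r^2u}{\kappa+r^2u}\in[0,1].
\]
The constants in this step are independent of $\kappa$. Using the first equation and $\io v\le M$, we find
\begin{align*}
 \ddt\io\xi^2\ell&\ge\io(\xi^2\na\ell-2\xi\na\xi)\cdot(\na\ell-\chi\beta\na z)-\io\xi^2\beta v\\
 &\ge\frac12\io\xi^2|\na\ell|^2-C\io\xi^2|\na z|^2-C.
\end{align*}
Suppose that $\int_{\Om_{4r}}\ell(\cdot,t_0)\le r^2$. Integrating up to $t_0$ and using \eqref{drift}, we obtain
\[
 \sup_{[t_1,t_0]}\int_{\Om_{2r}}\ell+\int_{t_1}^{t_0}\!\!\int_{\Om_{2r}}|\na\ell|^2\le Cr^2.
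\]
Hence $r^{-2}\int_{\Om_{2r}}\ell+\int_{\Om_{2r}}|\na\ell|^2\le C$ at some time in $[t_1,t_0]$. At that time, \eqref{stay} and the rescaled Trudinger inequality give
\[
 \frac{\eps_0}{2\kappa}\le\frac1\kappa\int_{\Om_{2r}}u\le r^{-2}\int_{\Om_{2r}}e^\ell\le C_3.
\]
We fix $\kappa=\eps_0/(4C_3)$, which makes this impossible. Thus $\int_{\Om_{4r}}\ell(\cdot,t_0)>r^2$.

\emph{Step 4: Removing a small disk.} By Jensen's inequality,
\[
 \int_{\Om_{\gamma r}}\ell(\cdot,t_0)\le\pi\gamma^2r^2\ln\Big(1+\frac M{\pi\gamma^2\kappa}\Big)\le\frac{r^2}2
\]
if $\gamma$ is small. So the integral of $\ell(\cdot,t_0)$ over $\Om_{4r}\setminus\Om_{\gamma r}$ exceeds $r^2/2$. The claim follows from $\ell\le r^2u/\kappa$.
\end{proof}

\begin{cor}\label{noconc}
There is $r_*\in(0,r_0]$ such that $\int_{\Om_{r_*}}u(\cdot,t_0)\le\eps_0$ for all $t_0\in[\tau,T)$.
\end{cor}
\begin{proof}
Fix an integer $j>2M/\kappa$. Given $t_0$, we apply Lemma \ref{adm} successively with $r'=\gamma r_{i-1}/4$ and obtain admissible radii $r_1,\dots,r_j$. The annuli $\Om_{4r_i}\setminus\Om_{\gamma r_i}$ are disjoint. Moreover, $r_j\ge r_*$ for some $r_*>0$ that depends only on $j$, $\gamma$, $c_0$ and $r_0$.

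If $\int_{\Om_{r_*}}u(\cdot,t_0)>\eps_0$, Lemma \ref{leak} applies to each $r_i$. Then $\io u(\cdot,t_0)\ge j\kappa/2>M$, contrary to Lemma \ref{mass}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $\Tmax<\infty$ or that \eqref{B} holds. By Lemma \ref{low} we may take $T=\Tmax$. Corollary \ref{noconc} allows us to apply both Lemma \ref{reg}(b) and Lemma \ref{reg}(c) with $\rho=r_*/2$ at every $t\in[2\tau,T)$. We obtain
\[
 \delta\io u^2\le\io vu^2\le CMr_*^{-4}\qquad\text{on }[2\tau,T).
\]
On $[0,2\tau]$, $u$ is bounded by continuity. Lemma \ref{crit} with $p=2$ now bounds $\|u\|_\infty+\|v\|_{W^{1,\infty}(\Om)}$ on $(0,\Tmax)$. By Lemma \ref{locex} this excludes $\Tmax<\infty$, and under \eqref{B} it proves \eqref{bd}.
\end{proof}

\end{document}
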